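\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\ex}{\mathrm{ex}}

\title{\bf A short proof for the Tur\'an exponents\\ $2-2/(2s+1)$ and $7/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Ma and Yepremyan proved that if $r=2-2/(2s+1)$ with $s\geq 2$, or
$r=7/5$, then some bipartite graph $H$ satisfies $\ex(n,H)=\Theta(n^r)$.
We give a short proof of this theorem for the same graphs, including the
generalized cubes of Pinchasi and Sharir. As in the original proof, the lower
bounds come from the construction of Bukh and Conlon. The upper bounds are
proved from first principles in about two pages, without passing to an
almost-regular subgraph. The main new step is an inequality, obtained from
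Cauchy--Schwarz, which yields the reduction theorem of Erd\H{o}s and
Simonovits in a few lines.
\end{abstract}

\section{Introduction}

For a graph $H$, the {\it Tur\'an number} $\ex(n,H)$ is the largest number of
edges that a graph on $n$ vertices can have while being {\it $H$-free}, that
is, having no subgraph isomorphic to $H$. It has order $n^2$ unless $H$ is
bipartite. Erd\H{o}s and Simonovits asked which orders of growth occur in the
bipartite case.

\begin{question}[\cite{Erdos}]\label{q:ES}
Given a rational $r\in(1,2)$, must there be a bipartite graph $H$ with
$\ex(n,H)=\Theta(n^r)$?
\end{question}

If there is, $r$ is called a {\it Tur\'an exponent}. The first examples other
than $1+1/s$ and $2-1/s$ were found by Jiang, Ma and Yepremyan. Our aim is to
give a simple proof of their theorem.

\begin{theorem}[\cite{JMY}]\label{thm:main}
Let $r=\frac75$, or let $r=2-\frac{2}{2s+1}$ for an integer $s\geq 2$. Then
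$\ex(n,H_r)=\Theta(n^r)$ for some bipartite graph $H_r$.
\end{theorem}

Several later results contain Theorem \ref{thm:main}. Kang, Kim and Liu
\cite{KKL} obtained the exponents $2-a/b$ with $b>a$ and
$b\equiv\pm1\pmod a$, and Conlon, Janzer and Lee \cite[Section 5]{CJL}
shortened the proof of their main upper bound. In 2026, Question \ref{q:ES}
was answered affirmatively by a proof found with the AI model GPT-6 Astra; see
the account in \cite{REC}. All of these papers, like \cite{JMY}, rely on a
regularization theorem, which supplies a dense subgraph whose degrees agree up
to a constant factor. Our arguments need only a lower bound on the degrees, and
the only result that we quote is Theorem \ref{thm:BC} below.

The next three subsections introduce the graphs involved and relate each step
to earlier work.

\subsection{The lower bound of Bukh and Conlon}

Let $T$ be a tree and let $R\subsetneq V(T)$ be a nonempty independent set,
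whose elements are called {\it roots}. Put $\rho_T=e(T)/|V(T)\setminus R|$.
The rooted tree $T$ is {\it balanced} if every set $S$ of non-root vertices is
incident with at least $\rho_T|S|$ edges. Let $T^t$ be the union of $t$ copies
of $T$ that agree on each root and are otherwise disjoint.

\begin{theorem}[{\cite[Lemma 1.2]{BC}}]\label{thm:BC}
If $T$ is a balanced rooted tree, then $\ex(n,T^t)=\Omega(n^{2-1/\rho_T})$ for
every sufficiently large fixed $t$.
\end{theorem}

This theorem also provides the lower bounds in \cite{JMY,KKL,CJL,REC}. The
work in those papers, as here, lies in the upper bounds.

\subsection{Double stars and generalized cubes}

Let $T_{s,t}$ be the graph with vertices $a_i,b_i,u_j,v_j$ and edges
\[a_iu_j,\quad u_jv_j,\quad v_jb_i\qquad (i\in[s],\ j\in[t]).\]
Thus $D_s=T_{s,1}$ is a double star, and $T_{s,t}=D_s^t$ when $D_s$ is rooted
at its leaves. Adding the edges $a_1b_1,\dots,a_sb_s$ to $T_{s,t}$ gives the
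{\it generalized cube} $H_{s,t}$; the ordinary cube is $H_{2,2}$. The following
bound settled a problem of Pinchasi and Sharir \cite{PS}.

\begin{theorem}[\cite{JMY}]\label{thm:cube}
For all $s,t\geq 2$, we have $\ex(n,H_{s,t})=O(n^{2-2/(2s+1)})$.
\end{theorem}

The proof in \cite{JMY} combines regularization, two counting lemmas and an
analysis of correlated pairs of matchings. We follow instead the idea of Kang,
Kim and Liu \cite{KKL} of producing exponents by iterating the reduction
theorem of Erd\H{o}s and Simonovits. For a connected bipartite graph $F$ with
classes $A$ and $B$, let $F^+$ be obtained by adding two adjacent new vertices,
one joined to all of $A$ and the other to all of $B$.

\begin{theorem}[\cite{ES}]\label{thm:reduction}
Let $F$ be a connected bipartite graph with at least one edge, and let
$\rho\geq1$. If $\ex(n,F)=O(n^{2-1/\rho})$, then
$\ex(n,F^+)=O(n^{2-1/(\rho+1)})$.
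\end{theorem}

Regularization was introduced in \cite{ES} to prove this theorem. The argument
there counts $4$-cycles by summing, over all edges $xy$, the number of edges
between $N(x)$ and $N(y)$. For the cube with a diagonal, F\"uredi
\cite{Furedi} showed how to avoid regularization in this count, by means of an
asymmetric Tur\'an bound for $C_6$ and H\"older's inequality. We sum weighted
{\it reciprocals} of the same numbers (Lemma \ref{lem:edge}). This proves
Theorem \ref{thm:reduction} for every $F$, with neither regularization nor an
asymmetric bound. To our knowledge this proof is new, although favouring pairs
of small codegree in this way is in the spirit of dependent random choice
\cite{FoxS}.

\subsection{Theta graphs, combs and spiders}

Let $W_k$ be the spider with vertices $x,y,z_1,\dots,z_k,w_1,\dots,w_k$ and
edges
\[xy,\quad yz_j,\quad z_jw_j\qquad (j\in[k]),\]
rooted at its leaves $x,w_1,\dots,w_k$. Then $W_1^t=T_{1,t}$ is the theta graph
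$\theta_{3,t}$, while $W_2^t$ is the {\it $3$-comb-pasting} $S_t$ of
\cite{JMY}. So one statement provides both the starting point for Theorem
\ref{thm:cube} and the exponent $7/5$.

\begin{theorem}\label{thm:spider}
For all $k,t\geq1$, we have $\ex(n,W_k^t)=O(n^{1+k/(2k+1)})$.
\end{theorem}

The case $k=1$ is due to Faudree and Simonovits \cite{FS}. The case $k=2$ was
proved in \cite{JMY} by a breadth-first search, using an asymmetric Tur\'an
bound for theta graphs developed for that purpose. The general case is in
\cite{KKL,CJL}.

Our proof uses the heavy pairs of Conlon and Lee \cite{CL} and Janzer
\cite{Janzer}, and the plan from \cite{CJL} of counting trees that have no
heavy part. The simplification is to bound the proportion of heavy pairs in
each neighbourhood separately, and then to sample the spider by a branching
random walk. Large degrees then do no harm. This way of sampling trees is
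familiar from work on Sidorenko's conjecture \cite{CKLL}. Liu and Dai
\cite{LD} recently applied it, in almost-regular graphs, to a large class of
rooted trees that includes $D_s$ for $s\geq2$ but not $W_k$.

\medskip

Section 2 fixes notation. Section 3 contains the proofs of Theorems
\ref{thm:reduction} and \ref{thm:cube}. Section 4, which does not depend on
Section 3, contains the proof of Theorem \ref{thm:spider}. Theorem
\ref{thm:main} is deduced in Section 5.

\section{Preliminaries}

We write $N(v)$ and $d(v)$ for the neighbourhood and degree of a vertex $v$,
and put $d(u,v)=|N(u)\cap N(v)|$, allowing $u=v$. Implied constants depend only
on the forbidden graph and the exponent. Both upper bound arguments start from
the following standard observation.

\begin{lemma}\label{lem:mindeg}
Let $\alpha,C>0$. Suppose that, for all $n$, every $H$-free bipartite graph on
$n$ vertices has minimum degree at most $Cn^\alpha$. Then
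$\ex(n,H)\leq 2Cn^{1+\alpha}$.
\end{lemma}

\begin{proof}
In an $H$-free graph with $n$ vertices and $e>0$ edges, take a bipartite
subgraph with at least $e/2$ edges, and repeatedly delete vertices of degree
less than $e/(2n)$. Fewer than $e/2$ edges are lost, so a nonempty graph
remains. Hence $e/(2n)\leq Cn^\alpha$.
\end{proof}

\section{Tur\'an numbers of generalized cubes}

For an edge $xy$ of a bipartite graph $G$, let $G_{xy}$ be the subgraph induced
on $N(x)\cup N(y)$. It is bipartite with classes $N(x)$ and $N(y)$, so it has
$d(x)+d(y)$ vertices, among them $x$ and $y$. The key lemma shows that some
$G_{xy}$ is at least half as dense as $G$.

\begin{lemma}\label{lem:edge}
Every bipartite graph $G$ on $n$ vertices satisfies
\[\sum_{xy\in E(G)}\frac{(d(x)+d(y))^2}{e(G_{xy})}\leq 2n^2.\]
\end{lemma}

\begin{proof}
If $x$ and $y$ are adjacent, then $e(G_{xy})=\sum_{z\in N(x)}d(y,z)$. Every
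term is positive, since $x$ is a common neighbour of $y$ and $z$. By the
Cauchy--Schwarz inequality,
\[\frac{d(x)^2}{e(G_{xy})}\leq\sum_{z\in N(x)}\frac1{d(y,z)}.\]
Sum this over all ordered pairs $(x,y)$ of adjacent vertices. On the right,
each ordered pair $(y,z)$ appears for exactly $d(y,z)$ choices of $x$, and so
contributes at most $1$ in total. Therefore
\[\sum_{xy\in E(G)}\frac{d(x)^2+d(y)^2}{e(G_{xy})}\leq n^2,\]
and the lemma follows from $(a+b)^2\leq2(a^2+b^2)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:reduction}]
Let $G$ be an $F^+$-free bipartite graph with $n$ vertices and minimum degree
$\delta\geq1$. The sum in Lemma \ref{lem:edge} has at least $n\delta/2$ terms,
so one of them is at most $4n/\delta$. That is, for some edge $xy$, writing
$m=d(x)+d(y)\geq\delta$, we have
\[e(G_{xy})\geq\frac{\delta m^2}{4n}.\]
As $F$ is connected, a copy of $F$ in $G_{xy}-\{x,y\}$ would have one class in
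$N(x)$ and the other in $N(y)$. Together with $x$ and $y$ it would form a copy
of $F^+$. So there is no such copy, and
\[e(G_{xy})\leq \ex(m-2,F)+m-1\leq Cm^{2-1/\rho}\]
for a constant $C=C(F,\rho)$. Comparing the two bounds gives
$\delta/(4n)\leq Cm^{-1/\rho}\leq C\delta^{-1/\rho}$. Hence
$\delta\leq(4Cn)^{1-1/(\rho+1)}$, and Lemma \ref{lem:mindeg} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:cube}]
Let $F_1=T_{1,t}$ and $F_s=F_{s-1}^+$ for $s\geq2$. These graphs are connected
and bipartite. Theorem \ref{thm:spider} with $k=1$ says that
$\ex(n,F_1)=O(n^{2-1/\rho})$ for $\rho=3/2$. Applying Theorem
\ref{thm:reduction} $s-1$ times, we get
\[\ex(n,F_s)=O(n^{2-1/(s+1/2)})=O(n^{2-2/(2s+1)}).\]
By induction, $F_s$ consists of $T_{s,t}$ and all edges $a_ib_{i'}$ other than
$a_1b_1$. For $s\geq2$ these include $a_1b_2$, $a_2b_1$, and $a_ib_i$ for
$3\leq i\leq s$. Exchanging the names of $b_1$ and $b_2$ shows that
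$H_{s,t}\subseteq F_s$.
\end{proof}

\section{Tur\'an numbers of theta graphs and comb-pastings}

In this section we count, from below and from above, the copies of $W_k$ in
which certain pairs of vertices have few common neighbours.

\begin{proof}[\bf Proof of Theorem \ref{thm:spider}]
Let $G$ be a $W_k^t$-free graph with $n$ vertices and minimum degree $\delta$.
By Lemma \ref{lem:mindeg}, it is enough to show that $\delta^{2k+1}=O(n^k)$.
We may therefore assume that $\delta$ is large in terms of $k$ and $t$.

Let $h=(k+1)(t+1)$ be the number of vertices of $W_k^t$. Call a pair of
distinct vertices {\it heavy} if they have at least $h$ common neighbours. Call
a labelled copy $(x,y,z_1,\dots,z_k,w_1,\dots,w_k)$ of $W_k$ in $G$ {\it good}
if none of the $2k$ pairs $\{x,z_j\}$, $\{y,w_j\}$ is heavy.

\medskip
{\bf Claim 1.} For every vertex $v$, two independent uniformly random
neighbours of $v$ form a heavy pair with probability at most
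$\varepsilon:=((k^2+t)/\delta)^{1/k}$.

\medskip
\noindent{\it Proof of Claim 1.}
The heavy pairs inside $N(v)$ form a $K_{k,t}$-free graph. Indeed, suppose that
$w_1,\dots,w_k,y_1,\dots,y_t\in N(v)$ are distinct and all pairs $\{y_i,w_j\}$
are heavy. For each of these pairs in turn, choose a common neighbour $z_{ij}$
different from all vertices named so far, including $v$. There are always fewer
than $h$ vertices to avoid. This gives a copy of $W_k^t$ with $v$ in the role
of $x$, a contradiction.

We finish with the convexity argument of \cite{KST}. Pick $y,w_1,\dots,w_k$
from $N(v)$ independently and uniformly, and let $q(y)$ be the proportion of
vertices of $N(v)$ that form a heavy pair with $y$. Two of the $w_j$ coincide
with probability at most $k^2/\delta$. If they are distinct, then fewer than
$t$ choices of $y$ form a heavy pair with all of them. Hence
\[(\mathbb E\,q(y))^k\leq\mathbb E\,[q(y)^k]
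=\mathbb P\big(\{y,w_j\}\text{ is heavy for all }j\big)
\leq\frac{k^2+t}{\delta},\]
which proves the claim.

\medskip
{\bf Claim 2.} There are at least $\frac12n\delta^{2k+1}$ good copies.

\medskip
\noindent{\it Proof of Claim 2.}
Choose $(y,x)$ uniformly among the $2e(G)\geq n\delta$ ordered pairs of
adjacent vertices. Then choose each $z_j$ uniformly from $N(y)$, and then each
$w_j$ uniformly from $N(z_j)$, making these choices independently. Every
outcome has probability at most $1/(n\delta^{2k+1})$. So it suffices to show
that the outcome is a good copy with probability at least $1/2$.

Each $z_j$ or $w_j$ repeats an earlier vertex with probability at most
$(2k+1)/\delta$. Given $y$, the vertices $x$ and $z_j$ are independent uniform
neighbours of $y$. The pair $(y,z_j)$ has the same distribution as $(y,x)$, so
it is also a uniform ordered pair of adjacent vertices. Thus, given $z_j$, the
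vertices $y$ and $w_j$ are independent uniform neighbours of $z_j$. By Claim 1,
each of $\{x,z_j\}$ and $\{y,w_j\}$ is heavy with probability at most
$\varepsilon$. The outcome therefore fails to be a good copy with probability
at most $2k(2k+1)/\delta+2k\varepsilon$, which is less than $1/2$ since
$\delta$ is large.

\medskip
{\bf Claim 3.} At most $(k+1)h^{k+1}$ good copies have any given roots
$(x,w_1,\dots,w_k)$.

\medskip
\noindent{\it Proof of Claim 3.}
Consider only good copies with these roots. In such a copy, knowing $y$ leaves
at most $h$ choices for each $z_j\in N(y)\cap N(w_j)$, and knowing one $z_j$
leaves at most $h$ choices for $y\in N(x)\cap N(z_j)$. So prescribing any one
of $y,z_1,\dots,z_k$ leaves at most $h^k$ copies. Consequently, each vertex of
$G$ is a non-root vertex of at most $(k+1)h^k$ copies.

Take a maximal family of copies that are pairwise disjoint outside the roots.
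As $G$ is $W_k^t$-free, the family has fewer than $t$ members, and these have
fewer than $h$ non-root vertices in total. By maximality, every copy has a
non-root vertex among them. This proves the claim.

\medskip
There are at most $n^{k+1}$ choices of roots, so Claims 2 and 3 give
\[\tfrac12\,n\delta^{2k+1}\leq(k+1)h^{k+1}n^{k+1}.\]
Thus $\delta^{2k+1}=O(n^k)$, as required.
\end{proof}

\section{The Tur\'an exponents $2-2/(2s+1)$ and $7/5$}

It remains to check that Theorem \ref{thm:BC} gives matching lower bounds.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The double star $D_s$ has $2s+1$ edges and two non-root vertices, each incident
with $s+1$ edges. So it is balanced, with $\rho_{D_s}=(2s+1)/2$. Since
$D_s^t=T_{s,t}\subseteq H_{s,t}$, Theorems \ref{thm:BC} and \ref{thm:cube} show
that, for $s\geq2$ and sufficiently large $t$,
\[\ex(n,T_{s,t})=\Theta(n^{2-2/(2s+1)})\quad\text{and}\quad
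\ex(n,H_{s,t})=\Theta(n^{2-2/(2s+1)}).\]

The comb $W_2$ has five edges and three non-root vertices. Any one of these is
incident with at least two edges, and any two with four edges. So $W_2$ is
balanced, with $\rho_{W_2}=5/3$. Since $S_t=W_2^t$, Theorem \ref{thm:BC} and
Theorem \ref{thm:spider} with $k=2$ show that, for sufficiently large $t$,
\[\ex(n,S_t)=\Theta(n^{7/5}).\qedhere\]
\end{proof}

On the way to the exponent $7/5$, Jiang, Ma and Yepremyan also bounded the
asymmetric Tur\'an numbers of theta graphs and the Tur\'an number of a
supergraph $L_3(\theta_{3,t})$ of $S_t$. The proof above neither uses nor
reproves these two results.

\end{document}
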